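\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktocpage]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hm}{\mathrm H}
\newcommand{\Hc}{\mathrm H_c}
\newcommand{\isor}{\xrightarrow{\ \cong\ }}
\newcommand{\isol}{\xleftarrow{\ \cong\ }}

\title{O-minimal cohomology: a short proof of\\ finiteness and invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berarducci and Fornasiero that, in an
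o-minimal expansion of a group, a definably compact set has finitely generated
cohomology, which changes neither in elementary extensions nor in o-minimal
expansions. The proof rests on one homotopy, $(x,y,t)\mapsto(x,\min(y,t))$,
and on the long exact sequence of a closed subset.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Homotopy invariance of sheaf cohomology was established by Delfs
\cite{Delfs85} for semialgebraic sets, and by Edmundo, Jones and Peatfield
\cite{EJP06} for sets definable in an o-minimal expansion $M$ of an ordered
group. Building on this, Berarducci and Fornasiero \cite{BF07} proved the
following. Let $X\subset M^n$ be {\bf definably compact}, that is, definable,
closed and bounded, and let $G$ be an Abelian group. Then $\Hm^p(X;G)$
vanishes for $p>\dim X$, is finitely generated when $G$ is, and is invariant
under elementary extensions and o-minimal expansions of $M$. We give a new
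proof of these statements (Theorems \ref{finite} and \ref{invariant}).

In the absence of a field one has to work with cells instead of simplexes, and
the obstacle is that a cell $C$ can approach its frontier badly: $\ov C$ need
not even be acyclic \cite[Example 6.1]{BF07}. The solution in \cite{BF07} is to
exhaust $C$ by definably compact sets $C_t$, to cover $C\setminus C_t$ by
contractible sets indexed by the faces of a cube, and to compare these covers
through \v Cech cohomology. Excision and a tautness theorem for non-Hausdorff
spaces then allow one to let $t\to0$. This method was adapted to products of
group-intervals in \cite{EP15,EMPRT17}, and to $\Gamma_\infty$ in \cite{CEY22}.
To our knowledge, every proof so far that does not assume a field goes through
it.

We avoid the obstacle by never taking the closure of a graph. Let $h$ be a
continuous definable function from a bounded cell $D$ to an interval $(a,b)$.
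Take the region between $D\times\{a\}$ and the graph of $h$, and add to it the
\emph{whole} wall $\partial D\times[a,b]$. The result $K_h$ is closed,
regardless of what $h$ does near $\partial D$, and it can be pushed vertically
down onto $\ov D\times\{a\}$. If $f<g$, the difference $K_g\setminus K_f$ is
the half-open band $f(x)<y\le g(x)$, which therefore contributes nothing to
cohomology (Lemma \ref{band}). Everything else follows from exact sequences.
No exhaustion, \v Cech cohomology, normality or tautness is involved, and we
do not need that cells are contractible.

The general scheme is the classical one for cohomology with compact supports
on locally compact spaces (see \cite[Ch.~III]{Iv86}): a half-open interval has
no cohomology, and a space is analysed by removing one open cell at a time. In
the o-minimal setting the induction on cells is that of \cite{BF07}, and
compactly supported cohomology of cells has been computed, by the method of
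\cite{BF07}, in \cite{EMPRT17}. Our contribution is the direct proof of Lemma
\ref{band}, and the observation that this lemma suffices. The separate result
of \cite[\S10]{BF07} on definable families over a field is not discussed here.

We use no result of \cite{BF07}. Besides basic o-minimality \cite{Dries98} and
sheaf theory on arbitrary spaces \cite{God73,KS90}, the only input is homotopy
invariance, which \cite{BF07} also takes as given. For completeness the
appendix contains a direct proof of it.

\section{Cohomology of definable sets}

Throughout, $M$ is an o-minimal expansion of an ordered group, ``definable''
allows parameters, and $G$ is an arbitrary Abelian group. We regard $M^0$ as a
point, and cohomology in negative degrees as zero.

For a definable set $X\subset M^n$, let $\w X$ be the set of ultrafilters of
definable subsets of $X$. The sets $\w U$, with $U$ definable and open in $X$,
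are a basis for its {\bf spectral topology}. The space $\w X$ is quasi-compact
and is a subspace of $\w{M^n}$. The operation $X\mapsto\w X$ respects Boolean
operations, open sets and closed sets, and a continuous definable map induces
a continuous map of the associated spaces. By definition
\[
\Hm^*(X)=\Hm^*(X;G):=\Hm^*(\w X;G),
\]
the cohomology of the constant sheaf.

\begin{fact}[\cite{Delfs85,EJP06}; see Appendix \ref{app}]\label{homotopy}
Let $X,Y$ be definable sets and let $F\colon X\times[a,b]\to Y$ be definable
and continuous, where $a<b$ in $M$. Then $F(\cdot,a)$ and $F(\cdot,b)$ induce
the same map $\Hm^*(Y)\to\Hm^*(X)$.
\end{fact}

If $S$ is a locally closed subset of a topological space $T$, we write $G_S$
for the constant sheaf $G$ on $S$, {\bf extended by zero} to $T$. Its stalks
are $G$ on $S$ and $0$ elsewhere. The following properties require no
hypothesis on $T$.

\begin{fact}[{\cite[II.2.9, II.4.9]{God73}, \cite[\S2.3]{KS90}}]\label{sheaf}
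\leavevmode
\begin{enumerate}
\item If $T'\subset T$ is closed and contains $S$, then restriction
$\Hm^*(T;G_S)\to\Hm^*(T';G_S)$ is an isomorphism.
\item If $Z$ is closed in $S$, the natural sequence
$0\to G_{S\setminus Z}\to G_S\to G_Z\to0$ is exact.
\item If $\varphi\colon T'\to T$ is continuous, then
$\varphi^{-1}G_S=G_{\varphi^{-1}(S)}$, compatibly with the maps in
\textup{(2)}.
\end{enumerate}
\end{fact}

For a definable $S\subset M^n$ put $\partial S=\ov S\setminus S$. If $S$ is
locally closed, then $\partial S$ is closed, so $\w S$ is locally closed in
$\w{M^n}$. Cells are locally closed \cite[Ch.~3, \S2]{Dries98}.

\begin{definition}
For $S\subset M^n$ definable, bounded and locally closed, let
\[
\Hc^*(S):=\Hm^*\bigl(\w{M^n};G_{\w S}\bigr).
\]
\end{definition}

The notation is meant to suggest compact supports, but we use only this
definition and three consequences of Fact \ref{sheaf}. By (1),
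\begin{align}
\Hc^*(S)&\cong\Hm^*(S)&&\text{if $S$ is closed,}\label{closed}\\
\Hc^*(S\times\{a\})&\cong\Hc^*(S)&&\text{for $a\in M$,}\label{slice}
\end{align}
the latter being induced by the closed embedding $x\mapsto(x,a)$ of $M^n$ in
$M^{n+1}$. By (2), if $Z$ is definable and closed in $S$, we have an exact
sequence
\begin{equation}\label{les}
\cdots\to\Hc^p(S\setminus Z)\to\Hc^p(S)\to\Hc^p(Z)\to
\Hc^{p+1}(S\setminus Z)\to\cdots
\end{equation}
When $S$ is closed, its middle arrow is the restriction
$\Hm^p(S)\to\Hm^p(Z)$.

\section{Half-open bands}

Given $D\subset M^n$ and $f,g\colon D\to M$, we denote the graph of $f$ by
$\Gamma(f)$ and put
\[
(f,g]_D=\{(x,y)\in D\times M: f(x)<y\le g(x)\}.
\]
The {\bf bands} $[f,g)_D$, $(f,g)_D$ and $[f,g]_D$ are defined in the same way.
Elements of $M$ are also viewed as constant functions. If $D$ is locally closed
and $f,g$ are continuous, all these sets are locally closed.

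\begin{lemma}\label{band}
Let $D\subset M^n$ be definable, bounded and locally closed, and let $f<g$ be
bounded continuous definable functions on $D$. Then
\[
\Hc^*\bigl((f,g]_D\bigr)=\Hc^*\bigl([f,g)_D\bigr)=0.
\]
\end{lemma}

\begin{proof}
Choose $a,b\in M$ with $a<f<g<b$. For $h\in\{f,g\}$ let
\[
K_h=\bigl(\partial D\times[a,b]\bigr)\cup[a,h]_D
   =\bigl(\ov D\times[a,b]\bigr)\setminus(h,b]_D .
\]
Since $D$ is open in $\ov D$ and $h$ is continuous, $(h,b]_D$ is open in
$\ov D\times[a,b]$. Hence $K_h$ is closed. The map
\[
K_h\times[a,b]\to K_h,\qquad (x,y,t)\mapsto(x,\min(y,t))
\]
is a definable homotopy between a retraction onto $\ov D\times\{a\}$ (for
$t=a$) and the identity (for $t=b$). By Fact \ref{homotopy}, restriction
$\Hm^*(K_h)\to\Hm^*(\ov D\times\{a\})$ is an isomorphism. Since this holds for
both $f$ and $g$, and $\ov D\times\{a\}\subset K_f\subset K_g$, restriction
$\Hm^*(K_g)\to\Hm^*(K_f)$ is an isomorphism too. Now
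$K_g\setminus K_f=(f,g]_D$, so \eqref{les} gives $\Hc^*((f,g]_D)=0$. The
reflection $(x,y)\mapsto(x,-y)$ of $M^{n+1}$ gives the other case.
\end{proof}

The graph $\Gamma(f)$ is closed in $[f,g)_D$, and $\Gamma(g)$ is closed in
$(f,g]_D$. In both cases the complement is $(f,g)_D$. So, by the lemma, the
connecting maps of \eqref{les} are isomorphisms for all $p\in\Z$:
\begin{equation}\label{shift}
\Hc^p(\Gamma(f))\isor\Hc^{p+1}\bigl((f,g)_D\bigr)\isol\Hc^p(\Gamma(g)).
\end{equation}

\begin{proposition}\label{cell}
If $C$ is a bounded cell of dimension $d$, then $\Hc^d(C)\cong G$ and
$\Hc^p(C)=0$ for $p\ne d$.
\end{proposition}

\begin{proof}
We use induction on the dimension of the ambient space, the case of $M^0$ being
clear. A bounded cell in $M^{n+1}$ is of the form $\Gamma(f)$ or $(f,g)_D$,
where $D\subset M^n$ is a bounded cell and $f$, $g$ are bounded continuous
definable functions on $D$. Choose a constant $a<f$. By \eqref{slice} and
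\eqref{shift},
\begin{equation}\label{chain}
\Hc^p(D)\isol\Hc^p(D\times\{a\})\isor\Hc^{p+1}\bigl((a,f)_D\bigr)
\isol\Hc^p(\Gamma(f)).
\end{equation}
This settles the case of a graph, which has the same dimension as $D$. In
passing from $\Gamma(f)$ to $(f,g)_D$, the dimension goes up by one, and by
\eqref{shift} so does the degree.
\end{proof}

\section{Finiteness results}

Every definable subset of $M^n$ is a union of cells of some {\bf decomposition}
of $M^n$ \cite[Ch.~3, (2.11)]{Dries98}. Recall that decompositions are finite
and cylindrical: the projection $\pi\colon M^{n+1}\to M^n$ sends a
decomposition to a decomposition.

\begin{lemma}\label{open}
If $X$ is a non-empty union of cells of a decomposition, then one of these
cells is open in $X$.
\end{lemma}

\begin{proof}
This is trivial in $M^0$. Let $X\subset M^{n+1}$. By induction, some cell $D$
of the projected decomposition is an open subset of $\pi(X)$. Then
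$X'=X\cap(D\times M)$ is open in $X$. If one of the cells of $X'$ is a band,
it is open in $D\times M$, hence in $X'$. Otherwise $X'$ is a finite disjoint
union of graphs of continuous functions on $D$, and each of them is open in
$X'$.
\end{proof}

\begin{theorem}\label{finite}
Let $X\subset M^n$ be definably compact. Write $X$ as a union of cells of a
decomposition, and let $c_p$ be the number of those of dimension $p$. Then
$\Hm^p(X;G)$ has a filtration of length $c_p$ whose successive quotients are
subquotients of $G$. In particular $\Hm^p(X;G)=0$ for $p>\dim X$, and
$\Hm^p(X;G)$ is finitely generated for all $p$ if $G$ is finitely generated.
\end{theorem}

\begin{proof}
We use induction on the number of cells, starting from the empty set. By Lemma
\ref{open} one of the cells, say $C$, is open in $X$. Then $X\setminus C$ is
definably compact and has one cell fewer. By \eqref{closed} and \eqref{les} the
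sequence
\[
\Hc^p(C)\to\Hm^p(X)\to\Hm^p(X\setminus C)
\]
is exact. The image of the second map inherits a filtration from
$\Hm^p(X\setminus C)$ by intersection. By Proposition \ref{cell}, its kernel is
zero if $\dim C\ne p$, and is a quotient of $G$ if $\dim C=p$.
\end{proof}

\begin{remark}
For $G=\Z$ the theorem shows that $\Hm^p(X;\Z)$ is generated by $c_p$ elements.
The hypothesis on $G$ in the last assertion, left implicit in
\cite[Theorem 8.5]{BF07}, is needed already when $X$ is a point.
\end{remark}

\section{Invariance under extensions and expansions}

Let $N$ be either an elementary extension of $M$ or an o-minimal expansion of
$M$. For $S$ definable in $M$, let $S(N)$ be the set defined in $N$ by the same
formula. This operation respects Boolean operations, open sets, closed sets,
boundedness and continuity of functions. Restriction of types gives a map
\[
\theta\colon\w{N^n}\to\w{M^n},\qquad \theta(q)=\{S: S(N)\in q\},
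\]
where $\w{N^n}$ is formed from the sets definable in $N$. We have
$\theta^{-1}(\w S)=\w{S(N)}$, so $\theta$ is continuous.

\begin{theorem}\label{invariant}
If $X\subset M^n$ is definably compact, then for every Abelian group $G$ the map
$\theta^*\colon\Hm^*(\w X;G)\to\Hm^*(\w{X(N)};G)$ is an isomorphism.
\end{theorem}

\begin{proof}
By Fact \ref{sheaf}(3), for every bounded locally closed definable set $S$ the
map $\theta$ induces a homomorphism $\Hc^*(S)\to\Hc^*(S(N))$. These
homomorphisms commute with \eqref{closed}, \eqref{slice} and \eqref{les}. Call
$S$ {\bf invariant} if this homomorphism is bijective.

The point $M^0$ is invariant. The isomorphisms in \eqref{shift} and
\eqref{chain} hold both in $M$ and in $N$. They commute with $\theta^*$,
because each of them is an instance of \eqref{slice} or a connecting map of
\eqref{les}. So if a bounded cell $D$ is invariant, then so are the bounded
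cells $\Gamma(f)$ and $(f,g)_D$ above it. By induction, every bounded cell is
invariant.

Finally, we argue by induction on the number of cells of $X$, choosing $C$ as
in the proof of Theorem \ref{finite}. Both $C$ and $X\setminus C$ are
invariant. By \eqref{les} and the five lemma, $X$ is invariant.
\end{proof}

The type-definable version \cite[Theorem 9.2]{BF07} follows formally.

\begin{corollary}
If $X$ is definably compact and $A$ is a closed subset of $\w X$, then
$\theta^*\colon\Hm^*(A;G)\to\Hm^*(\theta^{-1}(A);G)$ is an isomorphism.
\end{corollary}

\begin{proof}
Write $A=\bigcap_i\w{X_i}$, where $(X_i)$ is a downward directed family of
closed definable subsets of $X$. Looking at stalks, we see that
$G_A=\varinjlim G_{\w{X_i}}$ and
$G_{\theta^{-1}(A)}=\varinjlim G_{\w{X_i(N)}}$. On a quasi-compact space with a
basis of quasi-compact open sets closed under finite intersections, cohomology
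commutes with directed colimits of sheaves \cite[Tag 01FF]{Stacks}. It remains
to apply Theorem \ref{invariant} to each $X_i$.
\end{proof}

\appendix
\section{Homotopy invariance}\label{app}

Fact \ref{homotopy} is known, and a reader who accepts it can omit this
appendix. The proof below is the classical argument by stacked coverings
(cf.\ \cite[Ch.~IX]{ES52} and \cite{Delfs85}), carried out with a cell
decomposition. It does not depend on Sections 3--5.

Let $I=[a,b]$ and let $\pi\colon X\times I\to X$ be the projection. It is enough
to show that $\pi^*$ is bijective. Indeed the sections $x\mapsto(x,a)$ and
$x\mapsto(x,b)$ then both induce its inverse. By the Leray spectral sequence of
$\w\pi$, it suffices to prove the following for every definable open
$U\subset X$.
\begin{enumerate}
\item[(i)] $\Hm^0(U)\to\Hm^0(U\times I)$ is bijective.
\item[(ii)] If $q>0$ and $\alpha\in\Hm^q(U\times I)$, then $U$ is covered by
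finitely many definable open sets $V$ such that $\alpha$ vanishes on
$V\times I$.
\end{enumerate}

By quasi-compactness, an element of $\Hm^0(Y)$ is the same as a function
$Y\to G$ with finite image whose fibres are definable and open. Since $I$ is
definably connected, such a function on $U\times I$ does not depend on the last
coordinate. This proves (i).

For (ii), recall that a class of positive degree vanishes locally. So
$U\times I$ has a finite cover by relatively open definable sets $W_j$ on which
$\alpha$ vanishes. Take a decomposition partitioning each $W_j$, and let
$D\subset U$ be a cell of the projected decomposition. It suffices to find one
$V$ as in (ii) that contains $D$.

The cells in $D\times I$ are the graphs of functions
$a=f_0<f_2<\dots<f_{2k}=b$ and the bands between consecutive graphs. Insert the
midpoints $f_{2i+1}=(f_{2i}+f_{2i+2})/2$. If $W_j$ contains $\Gamma(f_{2i})$,
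then, being open, it meets the adjacent bands in $D\times I$, and so contains
them. Hence each $[f_i,f_{i+1}]_D$ lies in a single set $W_{j(i)}$.

Some coordinate projection $\rho$ maps $D$ homeomorphically onto an open cell
\cite[Ch.~3, (2.7)]{Dries98}. Thus $(\rho|_D)^{-1}\circ\rho$ retracts the open
subset $O=U\cap\rho^{-1}(\rho(D))$ of $U$ onto $D$. Composing with this
retraction, we extend the $f_i$ continuously to $O$, keeping
$a=f_0<f_1<\dots<f_{2k}=b$. The set
\[
E=\bigcup_i\bigl([f_i,f_{i+1}]_O\setminus W_{j(i)}\bigr)
\]
is closed in $O\times I$, and $\pi(E)$ misses $D$. Moreover $\pi(E)$ is closed
in $O$. To see this, let $x\in O$ lie in its closure, and let $Q$ be a closed
box with $x$ in its interior. The projection of the closed and bounded set
$\ov E\cap(Q\times I)$ is closed \cite[Ch.~6, (1.10)]{Dries98}, so it contains
$x$. As $\ov E\cap(O\times I)=E$, we get $x\in\pi(E)$. Therefore
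$V=O\setminus\pi(E)$ is a definable open neighbourhood of $D$ in $U$, and
$\alpha$ vanishes on each $B_i=[f_i,f_{i+1}]_V$.

Put $A_i=[a,f_i]_V$, so that $A_1=B_0$ and $A_{i+1}=A_i\cup B_i$. The
Mayer--Vietoris sequence for two closed sets, valid in any space
\cite[Prop.~2.3.6, \S2.6]{KS90}, reads
\[
\Hm^{q-1}(A_i)\oplus\Hm^{q-1}(B_i)\to\Hm^{q-1}(A_i\cap B_i)\to
\Hm^q(A_{i+1})\to\Hm^q(A_i)\oplus\Hm^q(B_i).
\]
The first map is onto, since $A_i\cap B_i=\Gamma(f_i|_V)$ is a definable
retract of $B_i$. So the last map is injective. By induction on $i$, the class
$\alpha$ vanishes on $A_{2k}=V\times I$. This proves (ii).\qed

\end{document}
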